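\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}

\newcommand{\p}{\phi}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{A Sum Rule for Quintessence and the Gravitational Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The solar system limit $|\xi|\lesssim 10^{-2}$ on the coupling of
quintessence to the curvature was obtained for tracker solutions of
particular potentials. Other potentials are now known to pass the same
tests with $|\xi|$ of order unity. We derive an exact sum rule, valid for
any potential and any $\xi$, which expresses a combination of the present
$\dot G/G$ and $\gamma_{\rm PPN}-1$ as $\xi$ times a virial integral over
the history of the universe. For an unscreened field, lunar laser ranging
and the Cassini experiment then give
$-4.0\times10^{-4}<\xi(\alpha+1+\bar w)<2.8\times10^{-4}$ for every
potential with $-\p V'\geq\alpha V\geq0$. Here $\bar w\geq-1$ is a mean
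equation of state and $\alpha+1+\bar w\geq0.06$. Neither tracking, slow roll
nor a small coupling is assumed, and the limit cannot be evaded by tuning.
The sum rule also gives the condition that any solution with large $|\xi|$
must satisfy. For such solutions we prove a potential-independent lower
bound on the recent variation of the Planck mass.
\end{abstract}

\maketitle

\section{Introduction}

Baryon acoustic oscillations, combined with supernovae and the microwave
background, now favor a dark energy that changes with time \cite{desi}.
The simplest candidate is quintessence, a light scalar field
\cite{rp,zws}. The fit improves if the field is coupled to the curvature
through a term $\xi\p^2R$ with $|\xi|$ of order unity \cite{ye,wolf}.

Such a term produces a long range force and a drift of the gravitational
constant. Chiba \cite{chiba} studied both effects on tracker solutions.
For $V\propto\p^{-\alpha}$ he obtained the lowest order estimates
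\begin{equation}
\omega_0\simeq{3\over4\alpha(\alpha+2)\xi^2},\qquad
{\dot G\over G}\bigg|_0\simeq2\xi\alpha H_0
\label{chiba}
\end{equation}
for the Brans--Dicke parameter and the drift. He compared them with
numerical solutions and concluded that $|\xi|\lesssim10^{-2}$. The
experiments have since improved by about two orders of magnitude
\cite{cassini,llr}, and with the present data Eq.~(\ref{chiba}) suggests
$|\xi|\alpha\lesssim2\times10^{-4}$.

An estimate of this kind does not exclude larger couplings. The experiments
measure only $\xi\p$ and $\xi\p\dot\p$ today, and both vanish if the field
happens to be passing through zero. Adam {\it et al.}\ \cite{adam} found
such solutions for a linear potential with $\xi\simeq-1/2$ (see also
\cite{adam2}). Argudo-Panes {\it et al.}\ \cite{argudo} showed that such
solutions survive the latest lunar laser ranging limit. In the model fitted
in \cite{garcia}, on the other hand, lunar laser ranging forces a return to
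the cosmological constant. These are numerical studies of chosen potentials.
The model-independent arguments known to us either expand about the present
epoch \cite{np,ap} or set tuned solutions aside by a naturalness assumption
\cite{burrage}.

In this paper we replace Eq.~(\ref{chiba}) by an exact relation,
Eq.~(\ref{sumrule}), which holds for every potential and every solution. It
is an analogue of the first integral of Brans--Dicke cosmology without a
potential \cite{bd}. We obtain from it limits on $\xi$,
Eqs.~(\ref{master})--(\ref{monomial}), which apply to whole classes of
potentials and leave no tuned window within them. For a weakly coupled
tracker, the numerical gain over \cite{chiba} is due to the new experiments.
What we add is a proof that a limit of this strength holds far from the
tracker and at strong coupling, and a limit which needs no information on
the potential except the sign of its slope. We then examine the solutions
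that remain.

\section{Non-minimally Coupled Quintessence}

We use the conventions of \cite{chiba},
\begin{equation}
S=\int d^4x\sqrt{-g}\left[{F\over2}R-{1\over2}(\nabla\p)^2-V(\p)\right]+S_m,
\qquad F=\kappa^{-2}-\xi\p^2>0 .
\end{equation}
In a flat Friedmann universe with $a=1$ today,
\begin{eqnarray}
&&3FH^2+3H\dot F=\rho_B+{1\over2}\dot\p^2+V,\label{eq:1}\\
&&-2F\dot H=\rho_B+p_B+\dot\p^2+\ddot F-H\dot F,\label{eq:2}\\
&&\ddot\p+3H\dot\p+\xi R\p+V'=0,\qquad R=6(\dot H+2H^2),\label{eq:3}
\end{eqnarray}
where $\rho_B$ and $p_B$ refer to matter and radiation. The dark energy
inferred from the expansion history has density and pressure
\begin{equation}
\rho_X=3F_0H^2-\rho_B,\qquad p_X=-F_0(2\dot H+3H^2)-p_B,
\label{rhoX}
\end{equation}
and we define $\Omega_M=\rho_{M0}/3F_0H_0^2$.

As in \cite{chiba}, the field is taken to be light and unscreened in the
solar system. The measured gravitational constant and the post-Newtonian
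parameter are then \cite{will,efp}
\begin{equation}
8\pi G={1\over F}\,{2\omega+4\over2\omega+3},\qquad
\gamma_{\rm PPN}={\omega+1\over\omega+2},\qquad
\omega={F\over4\xi^2\p^2}.
\label{ppn}
\end{equation}
We describe the present state by
\begin{equation}
s={1\over\omega_0},\qquad g=-{\dot F\over HF}\bigg|_0,\qquad
\delta={\dot G\over HG}\bigg|_0 .
\end{equation}
Since $d(\omega^{-1})/dt=-(4\xi+\omega^{-1})\dot F/F$, Eq.~(\ref{ppn}) gives
\begin{equation}
1-\gamma_{\rm PPN}={s\over1+2s},\qquad
\delta=Cg,\qquad C={1+2\xi+4s+3s^2\over1+{7\over2}s+3s^2}.
\label{C}
\end{equation}
Note that $G$ is almost constant near $\xi=-1/2$ even when $F$ is not
\cite{argudo}. This blind spot has to be excluded in any nonperturbative
limit.

\subsection{Exact analysis}

Let $u=F_0-F=\xi(\p^2-\p_0^2)$. Multiplying Eq.~(\ref{eq:3}) by $\p$, we
obtain the virial equation
\begin{equation}
{1\over a^3}{d\over dt}\left(a^3\p\dot\p\right)
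=\dot\p^2-Ru-\p V'-\xi\p_0^2R .
\label{virial}
\end{equation}
The kinetic term is not observable, but Eqs.~(\ref{eq:2}) and (\ref{rhoX})
express it linearly in $u$:
\begin{equation}
\dot\p^2=\rho_X+p_X+\ddot u-H\dot u+2\dot Hu .
\label{kinetic}
\end{equation}
On substitution, the terms containing $u$ form a total derivative for any
$a(t)$:
\begin{equation}
\ddot u-H\dot u+(2\dot H-R)u
=\ddot u-H\dot u-(4\dot H+12H^2)u
={1\over a^3}{d\over dt}\left[a^3(\dot u-4Hu)\right].
\end{equation}
We multiply Eq.~(\ref{virial}) by $\xi a^3$ and use $\xi\p\dot\p=\dot u/2$,
which gives
\begin{equation}
{d\over dt}\left\{a^3\left[\left({1\over2}-\xi\right)\dot u+4\xi Hu\right]
\right\}
=a^3\left[\xi(\rho_X+p_X-\p V')-\xi^2\p_0^2R\right].
\label{current}
\end{equation}

We now integrate from an early time $t_i$ to the present. Define
\begin{equation}
\langle Y\rangle={1\over F_0H_0}\int_{t_i}^{t_0}a^3Y\,dt
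\end{equation}
and the dimensionless numbers
\begin{equation}
K=\langle\rho_X+p_X\rangle,\quad
U={1\over2}\langle\rho_X-p_X\rangle,\quad
\cR=\langle F_0R\rangle,\quad
\Sigma=K-\langle\p V'\rangle .
\end{equation}
The first three are fixed by the expansion history. Using $u_0=0$,
$\dot u_0=gF_0H_0$ and $\xi^2\p_0^2=sF_0/4$, we arrive at the sum rule
\begin{equation}
\boxed{\;\xi\,\Sigma=\left({1\over2}-\xi\right)g+{\cR\over4}\,s-e_1\;}
\label{sumrule}
\end{equation}
where $F_0H_0e_1$ is the value at $t_i$ of the braces in
Eq.~(\ref{current}). No approximation has been made.

A second relation fixes the mean of the potential. Eliminating $\dot\p^2$
between Eqs.~(\ref{eq:1}) and (\ref{eq:2}) gives the linear equation for $F$
that is familiar from the reconstruction of scalar-tensor theories
\cite{efp}. In our variables it reads
\begin{equation}
\rho_X-p_X-2V=\ddot u+5H\dot u+(2\dot H+6H^2)u
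={1\over a^3}{d\over dt}\left[a^3(\dot u+2Hu)\right],
\end{equation}
and hence
\begin{equation}
\langle V\rangle=U-{g\over2}+e_2,\qquad
e_2={a_i^3(\dot u_i+2H_iu_i)\over2F_0H_0}.
\label{meanV}
\end{equation}

The initial conditions appear explicitly only in $e_1$ and $e_2$. We choose
$a_i=10^{-9}$, in the epoch of nucleosynthesis, where the standard expansion
rate gives $a_i^3H_i/H_0\sim10^{-11}$. All that we require of the early
universe is
\begin{equation}
\epsilon\equiv{a_i^3H_i\over H_0}\leq10^{-10},\qquad
|F_i-F_0|\leq F_0,\qquad|\dot F_i|\leq H_iF_0 .
\label{early}
\end{equation}
It follows that
\begin{equation}
|e_1|\leq\left({1\over2}+5|\xi|\right)\epsilon,\qquad
|e_2|\leq{3\over2}\epsilon .
\label{e12}
\end{equation}

For $V\propto\p^{-\alpha}$ we have $-\langle\p V'\rangle=\alpha\langle
V\rangle$, and the two relations close. Apart from $e_1$ and $e_2$,
\begin{equation}
\xi\left[K+\alpha\left(U-{g\over2}\right)\right]
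=\left({1\over2}-\xi\right)g+{\cR\over4}\,s .
\label{power}
\end{equation}
This is the exact counterpart of Eq.~(\ref{chiba}). It relates $\xi$ and
$\alpha$ to measurable quantities without any solution of the field
equations.

As a check, consider the Brans--Dicke dust solution \cite{bd}, for which
$\kappa^{-2}=V=0$, $\xi=-1/4\omega$,
$a\propto t^{(2+2\omega)/(4+3\omega)}$ and $F\propto t^{2/(4+3\omega)}$.
With $t_i\to0$ one finds $g=-1/(1+\omega)$, $\cR=6\omega/(2+3\omega)$ and
$\Sigma=4/(2+3\omega)-1/(1+\omega)$. These satisfy Eq.~(\ref{sumrule})
identically.

\subsection{Constraining $\xi$}

The Cassini experiment gives
$\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ \cite{cassini}, and lunar
laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$
\cite{llr}. We treat the two standard deviation intervals as limits. For
$H_0\geq66\,{\rm km\,s^{-1}Mpc^{-1}}$ they imply
\begin{equation}
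0\leq s\leq2.51\times10^{-5},\qquad
-3.6\times10^{-4}\leq\delta\leq2.11\times10^{-4}.
\label{data}
\end{equation}
We consider $|\xi|\leq10^3$, so that $|\xi|GM_\odot/R_\odot\ll1$ and the weak
field formulas (\ref{ppn}) apply. Besides Eq.~(\ref{early}), we assume
\begin{equation}
V(\p_0)\geq0,\quad0.25\leq\Omega_M\leq0.33,\quad H_0t_0\leq0.97,\quad
0\leq\cR\leq4,\quad\langle\rho_{\rm rad}\rangle\leq0.002 .
\label{cosmo}
\end{equation}
The standard model has $H_0t_0\simeq0.95$, $\cR\simeq3.1$ and
$\langle\rho_{\rm rad}\rangle\simeq10^{-3}$. Since
$a^3R=d(4a^3H)/dt+2a^3\dot H$, the condition on $\cR$ holds whenever the
total equation of state lies between $-1$ and $1/3$.

Write the sum rule as
\begin{equation}
\xi(\Sigma+g)={g\over2}+q,\qquad
-6\times10^{-7}<q\equiv{\cR\over4}s-e_1<2.57\times10^{-5},
\label{solve}
\end{equation}
where the range of $q$ follows from Eqs.~(\ref{e12}), (\ref{data}) and
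(\ref{cosmo}). Because of the blind spot, we cannot yet bound $g$ by
$\delta$. Instead we use Eq.~(\ref{eq:1}) with $V(\p_0)\geq0$:
\begin{equation}
g^2={s\,\dot\p_0^2\over F_0H_0^2}\leq6s(1-\Omega_M-g),
\qquad\hbox{so that}\qquad|g|<0.011 .
\label{gbound}
\end{equation}

Suppose that $|\Sigma|\geq0.03$. Equations (\ref{solve}) and (\ref{gbound})
give $|\xi|<0.00553/0.019<0.292$, which excludes the blind spot. We then
have $C>0.4$ and so $|g|<9\times10^{-4}$. A second use of Eq.~(\ref{solve})
gives $|\xi|<0.017$, and therefore $0<(1-2\xi)/C<1.071$. Finally we insert
this and Eq.~(\ref{data}) in
\begin{equation}
\xi\Sigma={1-2\xi\over2C}\,\delta+q .
\label{observable}
\end{equation}
We conclude that, for any potential and any solution satisfying
Eqs.~(\ref{early}) and (\ref{cosmo}),
\begin{equation}
|\Sigma|\geq0.03\quad\Longrightarrow\quad
-2.0\times10^{-4}<\xi\,\Sigma<1.4\times10^{-4}.
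\label{master}
\end{equation}

It remains to bound $\Sigma$. From Eq.~(\ref{rhoX}), integrating by parts,
\begin{eqnarray}
U&=&1-\epsilon-{1\over2}\langle\rho_B-p_B\rangle,\\
K&=&-2(1-\epsilon)+{6\over H_0}\int_{t_i}^{t_0}a^3H^2dt
-\langle\rho_B+p_B\rangle .
\end{eqnarray}
The matter contributes $\langle\rho_M\rangle\leq3\Omega_MH_0t_0<0.961$, and
the Cauchy--Schwarz inequality gives
\begin{equation}
t_0\int_{t_i}^{t_0}a^3H^2dt\geq\left(\int_{t_i}^{t_0}a^{3/2}H\,dt\right)^2
={4\over9}\left(1-a_i^{3/2}\right)^2 .
\end{equation}
With Eqs.~(\ref{meanV}), (\ref{cosmo}) and (\ref{gbound}) we find
\begin{equation}
U>0.518,\qquad\langle V\rangle>0.51,\qquad K>-0.22 .
\label{moments}
\end{equation}

Now consider any potential which satisfies
\begin{equation}
-\p V'\geq\alpha V,\qquad\alpha\geq0,
\label{class}
\end{equation}
over the range traversed by the field. The inverse power law belongs to this
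class. So does the second example of \cite{chiba},
$V\propto e^{1/\kappa\p}-1$, with $\alpha=1$, because $x/(1-e^{-x})\geq1$ for
$x>0$. For $\alpha=0$ the class contains every potential that does not
increase with $|\p|$, including decaying exponentials at $\p>0$ and hilltops
centered on $\p=0$. In all these cases $\Sigma\geq K+0.51\alpha$.

Introduce the mean equation of state
$\bar w=\langle p_X\rangle/\langle\rho_X\rangle$, so that
$1+\bar w=K/(U+K/2)$. If $\bar w\geq-1$, which still allows a temporary
phantom phase, then $K\geq U(1+\bar w)$ and
$\Sigma\geq0.51(\alpha+1+\bar w)$. Equation (\ref{master}) becomes
\begin{equation}
\boxed{\;-4.0\times10^{-4}<\xi\,(\alpha+1+\bar w)<2.8\times10^{-4}\;}
\label{main}
\end{equation}
whenever $\alpha+1+\bar w\geq0.06$. For an inverse power law with $\bar w$
near $-1$ little has been lost, since Eq.~(\ref{power}) is an equality and
realistic histories have $U\simeq0.55$.

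For $\alpha\geq1/2$ no assumption on the equation of state is needed, since
Eq.~(\ref{moments}) gives $\Sigma>0.51\alpha-0.22>0.03$. In particular,
\begin{eqnarray}
-6.9\times10^{-4}<\xi<4.9\times10^{-4}&\qquad&(\alpha\geq1),
\label{alpha1}\\
-1.1\times10^{-4}<\xi<7.7\times10^{-5}&\qquad&(\alpha\geq4).
\label{alpha4}
\end{eqnarray}
The corresponding limits of \cite{chiba}, for the tracker solution alone,
are $|\xi|<2.2\times10^{-2}$ and $|\xi|<8\times10^{-3}$.

Rising potentials are constrained as well. Let $\p V'\geq nV$ with $n\geq1$,
as for $m^2\p^2$ or $\lambda\p^4$, and let $K\leq0.2$ (roughly
$\bar w\leq-0.7$). Then $\Sigma<0.2-0.51n\leq-0.31$, and
\begin{equation}
|\xi|<{2.0\times10^{-4}\over0.51n-0.2}.
\label{monomial}
\end{equation}

To illustrate the case $\alpha=0$, take the central values of the
DESI+CMB+DESY5 fit \cite{desi}: $\Omega_M=0.319$ and
$p_X/\rho_X=-0.752-0.86(1-a)$. Simpson's rule with step $0.1$ in $a$ gives
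$K\simeq0.04$. For this history, Eq.~(\ref{master}) requires
$|\xi|\lesssim5\times10^{-3}$ of every potential with $\p V'\leq0$. Thus, if
the field starts at the origin and only rolls downhill, no shape of the
potential reconciles that history with an unscreened coupling of order unity.
We have not propagated the errors of the fit, and $K\geq0.03$ is not yet
established observationally.

\subsection{Tuned solutions}

Some condition on $\Sigma$ is unavoidable in Eq.~(\ref{master}), since
$\p\equiv0$ with a constant potential is a viable solution for any $\xi$.
Read in reverse, Eq.~(\ref{master}) says that every viable solution with
$|\xi|\geq7\times10^{-3}$ has $|\Sigma|<0.03$, so that
\begin{equation}
\int a^3\p V'\,dt\simeq\int a^3(\rho_X+p_X)\,dt .
\label{balance}
\end{equation}
This is the balance that solutions such as those of \cite{argudo} must
achieve. Away from the blind spot it must be very precise. The factor
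$|(1-2\xi)/C|$ is below $1.001$ for $\xi>0$ and below $3.001$ for
$\xi\leq-1$, so Eq.~(\ref{observable}) gives
\begin{equation}
|\Sigma|<{2.1\times10^{-4}\over\xi}\quad(\xi>0),\qquad
|\Sigma|<{6\times10^{-4}\over|\xi|}\quad(\xi\leq-1).
\end{equation}

The balance hides the coupling today. We now show that it cannot also hide
it in the recent past if $\rho_X+p_X>0$. Suppose that on an interval
$t_1\leq t\leq t_0$
\begin{equation}
\rho_X+p_X\geq c\,a^2F_0H_0^2>0,\qquad2|\dot H|\leq h\,a^2H_0^2 ,
\label{recent}
\end{equation}
with constants $c$ and $h$. The potential is arbitrary. For $\xi>0$ we also
suppose that $\p$ is monotonic on the interval; for $\xi<0$ this is not
needed. Let $\Delta$ be the maximum of $|F/F_0-1|$ on the interval, and put
\begin{equation}
\chi={\p\over\sqrt{F_0}},\qquad\sigma=H_0\int_t^{t_0}a\,dt',\qquad
L=\sigma(t_1).
\end{equation}
Since $\ddot u-H\dot u=a^2H_0^2u_{\sigma\sigma}$, Eq.~(\ref{kinetic}) implies
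\begin{equation}
\chi_\sigma^2-\xi(\chi^2)_{\sigma\sigma}\geq c-h\Delta\equiv k^2 .
\label{ineq}
\end{equation}
Assume for now that $c>h\Delta$. We claim that
\begin{equation}
|\chi(0)|+|\chi(L)|\geq X\equiv{kL\over\sqrt{1+2|\xi|}} .
\label{excursion}
\end{equation}

First let $\xi<0$. If Eq.~(\ref{excursion}) fails, there are
$v<k/\sqrt{1+2|\xi|}$ and $\sigma_*$ such that $|\chi(0)|<v\sigma_*$ and
$|\chi(L)|<v(L-\sigma_*)$. The function $\chi^2-v^2(\sigma-\sigma_*)^2$ is
negative at both ends and nonnegative at $\sigma_*$. At its interior maximum,
\begin{equation}
\chi^2\geq v^2(\sigma-\sigma_*)^2,\qquad
\chi\chi_\sigma=v^2(\sigma-\sigma_*),\qquad
(\chi^2)_{\sigma\sigma}\leq2v^2 .
\end{equation}
These give $\chi_\sigma^2\leq v^2$, by the first two relations if
$\chi\neq0$ and by the third if $\chi=0$. The left side of Eq.~(\ref{ineq})
is then at most $(1+2|\xi|)v^2<k^2$, a contradiction.

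Next let $\xi>0$. We cut the interval at a zero of $\chi$, if there is one,
and reverse the signs of $\chi$ and $\sigma$ as needed. It then suffices to
show that a nonnegative, nondecreasing $\chi$ on an interval of length $l$
ends at a value $\chi_m\geq kl/\sqrt{1+2\xi}$. At an interior zero of
$\chi_\sigma$ we would also have $\chi_{\sigma\sigma}=0$, contrary to
Eq.~(\ref{ineq}). Hence $Q=\chi_\sigma^2/k^2$ is a function of
$x=\chi/\chi_m$, and Eq.~(\ref{ineq}) reads
\begin{equation}
(1-2\xi)Q-\xi xQ_x\geq1 .
\label{Q}
\end{equation}
Equivalently, $(x^{2-1/\xi}Q)_x\leq-x^{1-1/\xi}/\xi$. Integrating from $x$
to $1$, with $Q(1)\geq0$, we get
\begin{equation}
Q(x)\geq Q_*(x)\equiv{1\over\xi}\int_x^1y^{1/\xi-3}dy .
\end{equation}
Therefore $kl/\chi_m\leq T(1)$, where $T(x)=\int_0^xQ_*^{-1/2}dy$. Because
$Q_*$ decreases, $T\sqrt{Q_*}\leq x$. Because $Q_*$ satisfies Eq.~(\ref{Q})
with equality, $T_x=\sqrt{Q_*}-2\xi(x\sqrt{Q_*})_x$. We multiply this by $T$
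and integrate by parts. The boundary terms vanish, and
\begin{equation}
{T(1)^2\over2}=\int_0^1T\sqrt{Q_*}\,dx+2\xi\int_0^1x\,dx\leq{1\over2}+\xi .
\end{equation}
This completes the proof of Eq.~(\ref{excursion}).

The present value is $|\chi(0)|=\sqrt s/(2|\xi|)$. If $X>2|\chi(0)|$, then
\begin{equation}
\Delta\geq|\xi|\left[\chi(L)^2-\chi(0)^2\right]\geq|\xi|X^2-X\sqrt s ,
\end{equation}
and otherwise $\Delta\geq|\xi|X^2-X\sqrt s$ holds trivially. Inserting
$k^2=c-h\Delta$, we obtain
\begin{equation}
\left(1+{hL^2\over2}\right)\Delta\geq
{|\xi|\,cL^2\over1+2|\xi|}-\sqrt{cL^2s\over1+2|\xi|}\; .
\label{past}
\end{equation}
If $c\leq h\Delta$, the left side is at least $cL^2/2$, so Eq.~(\ref{past})
holds in that case too.

For the central DESI history used above, take $a\geq0.8$, which covers the
last $3.0$ Gyr. Then $c\simeq0.27$, $h\simeq3.2$ and $L\simeq0.185$, and
Eq.~(\ref{past}) gives $\Delta\gtrsim2.6\times10^{-3}$ for all $|\xi|\geq1$.
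To first order the relative change of $G$ is $|1+2\xi|\Delta$, which
corresponds to a mean drift of about $9\times10^{-13}\,{\rm yr}^{-1}$ or more.
Helioseismology has reached a sensitivity of order
$10^{-13}\,{\rm yr}^{-1}$ \cite{bonanno}. That analysis prescribes the form
of $G(t)$, however, so we do not convert Eq.~(\ref{past}) into a limit on
$\xi$. Such a test would be ineffective near $\xi=-1/2$, where the fit of
\cite{argudo} lies.

\section{Summary}

We have shown that the solar system experiments measure an integral over
the history of non-minimally coupled quintessence. The sum rule
(\ref{sumrule}) is exact for any potential and any coupling. With present
data, and under the conditions (\ref{early}) and (\ref{cosmo}), it leaves two
possibilities: either $|\xi\Sigma|<2\times10^{-4}$ or $|\Sigma|<0.03$.

The second possibility is excluded for every potential at least as steep as
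$1/\p$. For all of these $|\xi|<7\times10^{-4}$, whether or not the field
has reached a tracker. For shallower decreasing potentials the limit is
Eq.~(\ref{main}), which remains effective at $\alpha=0$ if
$\bar w\geq-0.94$. A coupling of order unity requires the balance
(\ref{balance}). If in addition the dark energy density is now decreasing,
Eq.~(\ref{past}) sets a floor on the recent variation of the Planck mass.

These results concern a quadratic coupling in a flat universe. The limits do
not apply to a field that is screened in the solar system. A helioseismic
analysis allowing a general $G(t)$ could test the remaining strongly coupled
solutions, apart from those near $\xi=-1/2$.

\begin{thebibliography}{99}

\bibitem{desi}
M. Abdul Karim {\it et al.} (DESI Collaboration), arXiv:2503.14738.

\bibitem{rp}
B. Ratra and P.J.E. Peebles, Phys. Rev. D {\bf 37}, 3406 (1988).

\bibitem{zws}
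I. Zlatev, L. Wang, and P.J. Steinhardt, Phys. Rev. Lett. {\bf 82}, 896
(1999).

\bibitem{ye}
G. Ye, M. Martinelli, B. Hu, and A. Silvestri, arXiv:2407.15832.

\bibitem{wolf}
W.J. Wolf, C. Garc\'{\i}a-Garc\'{\i}a, T. Anton, and P.G. Ferreira,
arXiv:2504.07679.

\bibitem{chiba}
T. Chiba, Phys. Rev. D {\bf 60}, 083508 (1999), gr-qc/9903094.

\bibitem{cassini}
B. Bertotti, L. Iess, and P. Tortora, Nature {\bf 425}, 374 (2003).

\bibitem{llr}
L. Biskupek, J. M\"uller, and J.-M. Torre, Universe {\bf 7}, 34 (2021),
arXiv:2012.12032.

\bibitem{adam}
H. Adam, M.P. Hertzberg, D. Jim\'enez-Aguilar, and I. Khan,
arXiv:2509.13302.

\bibitem{adam2}
H. Adam, M.P. Hertzberg, and D. Jim\'enez-Aguilar, arXiv:2606.14014.

\bibitem{argudo}
J. Argudo-Panes, A. Gonz\'alez-Fuentes, and A. G\'omez-Valent,
arXiv:2609.10133.

\bibitem{garcia}
C. Garc\'{\i}a-Garc\'{\i}a, P.G. Ferreira, and W.J. Wolf, arXiv:2607.07777.

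\bibitem{np}
S. Nesseris and L. Perivolaropoulos, astro-ph/0611238.

\bibitem{ap}
G. Antonopoulos and L. Perivolaropoulos, arXiv:2608.14183.

\bibitem{burrage}
C. Burrage and J. Dombrowski, arXiv:2004.14260.

\bibitem{bd}
C. Brans and R.H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{will}
C.M. Will, {\it Theory and Experiment in Gravitational Physics}
(Cambridge University Press, Cambridge, 1993).

\bibitem{efp}
B. Boisseau, G. Esposito-Far\`ese, D. Polarski, and A.A. Starobinsky,
Phys. Rev. Lett. {\bf 85}, 2236 (2000);
G. Esposito-Far\`ese and D. Polarski, Phys. Rev. D {\bf 63}, 063504 (2001).

\bibitem{bonanno}
A. Bonanno and H.-E. Fr\"ohlich, arXiv:1707.01866.

\end{thebibliography}
\end{document}
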